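\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A sharp stability criterion for nonlinear Bloch modes, the switching threshold and exact Bragg solitons in Kerr micro-ring chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse the discrete model of a lossless chain of Kerr micro-rings without any envelope approximation. A nonlinear Bloch mode of frequency $\Omega$, intensity $P$ and energy velocity $v$ is shown to be spectrally stable if and only if
$0\le 2\Gamma P\tan(\Omega+\Gamma P)\le(1-|v|)/(1+|v|)$, where $\Gamma$ is the Kerr coefficient. The criterion holds for every coupling, wavenumber and power. In the forbidden band we construct the exact non-propagative modes and, for tight coupling, establish a switching threshold that is uniform in the length of the chain. We also prove that standing Bragg solitons exist at every gap frequency and every coupling, and that below threshold the number of stationary states grows at least exponentially with the number of rings.
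\end{abstract}

\section{Introduction}

Chains of coupled micro-rings serve as filters and delay lines in integrated optics \cite{yariv,melloni}. Light advances slowly along such a coupled resonator optical waveguide (CROW), so even a weak Kerr response can change its transmission. To operate a Kerr CROW one needs to know which continuous waves it carries without breaking them up, and how it responds when driven inside a forbidden band.

Self-pulsing \cite{maes,grigoriev}, modulational instability \cite{huang} and solitons \cite{christo} have been described with coupled-mode and tight-binding models. Chamorro-Posada \emph{et al.} \cite{source} avoided these approximations by extending the Ikeda map \cite{ikeda} to a chain. They obtained its nonlinear Bloch modes in implicit form, treated the decaying modes with a heuristic effective nonlinearity, and explored switching and pulse generation numerically. Equivalent equations govern the nonlinear optical Galton board \cite{navarrete} and fibre mesh lattices, and the closest stability result known to us comes from that setting. Wimmer \emph{et al.} \cite{wimmer} give the sideband spectrum of a band-edge mode for a 50/50 coupler and report an additional instability above a critical power; Price \emph{et al.} \cite{price} develop this theory. Solitons of such maps have been studied numerically and through continuum limits \cite{navarrete,angles}, and rigorous results are available for small states that bifurcate from a linear bound state \cite{maeda}. For Bragg gratings, the coupled-mode equations provide instability spectra \cite{sterke}, explicit solitons \cite{joseph,aceves} and a threshold for transmission in the gap \cite{leon}. Equations of that type approximate a CROW only for tight coupling, weak nonlinearity and limited lengths.

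Our main result is a necessary and sufficient stability condition for all the Bloch modes of the discrete model. We also put the in-gap stationary theory of \cite{source} on an exact footing. Section 2 recalls the model. Section 3 derives the stability criterion and the non-propagative modes. Section 4 deals with switching, and Section 5 with Bragg solitons and the multistability that they produce.

\section{Model Equations}

Let $A_n^k$ and $B_n^k$ be the forward and backward fields in cell $n$ after $k$ half-ring delays. The couplers have coefficients $\theta=\cos\eta$ and $\rho=\sin\eta$, with $0<\eta<\pi/2$, so tight coupling means $\eta\to0$. With $j^2=-1$ and $K(z)=z\exp(-j\Gamma|z|^2)$, the lossless model of \cite{source} reads
\begin{equation}\label{model}
\begin{aligned}
e^{j\Omega}K^{-1}(A_n^{k+1})&=j\theta K(A_{n-1}^k)+\rho K(B_n^k),\\
e^{j\Omega}K^{-1}(B_n^{k+1})&=j\theta K(B_{n+1}^k)+\rho K(A_n^k).
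\end{aligned}
\end{equation}
It is invariant under a common change of phase and under the mirror map $(A_n,B_n)\to(B_{-n},A_{-n})$.

We write $\Omega=\pi/2+\delta$. The linear forbidden bands are then $|\delta|<\eta$ modulo $\pi$. The substitution $(A_n,B_n)\to(-1)^n(A_n,-B_n)$ shifts $\Omega$ by $\pi$, and $(A_n,B_n)\to(\bar A_n,-\bar B_n)$ reverses the signs of $\Gamma$ and $\delta$. Whenever we work in a forbidden band we may therefore assume $\Gamma>0$ and $|\delta|<\eta$.

For stationary fields, solving (\ref{model}) across one coupler gives $(A_{n+1},B_{n+1})=\hat T(A_n,B_n)$, where $\hat T=\hat R\hat D\hat R$ and
\begin{equation}\label{transfer}
\begin{aligned}
\hat R(A,B)&=\bigl(Ae^{-j(\delta/2+\Gamma|A|^2)},\,Be^{j(\delta/2+\Gamma|B|^2)}\bigr),\\
\hat D(A,B)&=(A-j\rho B,\,B+j\rho A)/\theta .
\end{aligned}
\end{equation}
The flux $F=|A|^2-|B|^2$ is conserved. A solution with $F=0$ can be brought by a change of phase to the invariant plane $B=-\bar A$. There $A_{n+1}=T(A_n)$, with
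\begin{equation}\label{planar}
T=RDR,\qquad R(z)=ze^{-j(\delta/2+\Gamma|z|^2)},\qquad D(z)=(z+j\rho\bar z)/\theta .
\end{equation}
Complex conjugation turns $R$, $D$ and $T$ into their inverses.

\section{Nonlinear Bloch modes}

We first consider nonzero propagative modes $(A_n,B_n)=(A,B)e^{-jnQ}$, with $Q$ real. Put $p=\Gamma|A|^2$, $r=\Gamma|B|^2$ and
\[
P=|A|^2+|B|^2,\qquad v=F/P,\qquad \Phi=\Omega+\Gamma P,\qquad \kappa=Q-\Gamma Pv .
\]
Equations (\ref{model}) become
\[
A(e^{j\Phi}-j\theta e^{j\kappa})=\rho B,\qquad B(e^{j\Phi}-j\theta e^{-j\kappa})=\rho A .
\]
Both amplitudes are nonzero, so $|v|<1$. The product of the two equations is the dispersion relation $\sin\Phi=\theta\cos\kappa$ of \cite{source}. Substituting it back shows that $f=B/A$ is real, with $\rho f^{\pm1}=\cos\Phi\pm\theta\sin\kappa$. Hence
\begin{equation}\label{modes}
\rho f^{\pm1}=(1\mp v)\cos\Phi,\qquad \theta\sin\kappa=-v\cos\Phi,\qquad v^2=1-\frac{\rho^2}{\cos^2\Phi}.
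\end{equation}
These formulas give the modes explicitly for any $\Omega$ and $P$ with $|\sin\Phi|\le\theta$.

We call a mode spectrally stable if, for every real sideband wavenumber, the linearisation of (\ref{model}) has no eigenvalue outside the unit circle.

\begin{theorem}\label{th1}
For any coupling and either sign of $\Gamma$, a Bloch mode is spectrally stable if and only if
\begin{equation}\label{crit}
0\le\mu\le\frac{1-|v|}{1+|v|},\qquad\text{where}\quad \mu=2\Gamma P\tan(\Omega+\Gamma P).
\end{equation}
If (\ref{crit}) fails, the mode is also unstable under the nonlinear dynamics, even up to a constant phase.
\end{theorem}

\paragraph{Sideband equation.}
Multiply the two components of the mode by $1+\alpha_n^k$ and $1+\beta_n^k$. Set $a=\alpha-2jp\Re\alpha$ and $b=\beta-2jr\Re\beta$, which are the relative perturbations after the action of $K$. Using $j\theta e^{\pm j\kappa}=e^{j\Phi}-\rho f^{\pm1}$, the linearised equations are
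\begin{equation}\label{lin}
\begin{aligned}
a_n^{k+1}+4jp\Re a_n^{k+1}-a_{n-1}^k&=\rho fe^{-j\Phi}(b_n^k-a_{n-1}^k),\\
b_{n-1}^{k+1}+4jr\Re b_{n-1}^{k+1}-b_n^k&=-\rho f^{-1}e^{-j\Phi}(b_n^k-a_{n-1}^k).
\end{aligned}
\end{equation}
This is a real linear system for $\psi_n^k=(a_{n-1}^k,b_n^k)\in\mathbb R^4$. Multiplication by $j$ and the map $a\mapsto j\Re a$ act as the matrices
\[
\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathsf N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
We complexify with a second imaginary unit $i$ and try $\psi_n^k=(\hat a,\hat b)e^{i(\nu k+qn)}$. Define
\[
z_\pm=e^{i(\nu\pm q)},\qquad u_\pm=\cot\frac{\nu\pm q}{2},\qquad \sigma=\tan\Phi ,
\]
and let $Z_+=z_+-1+4pz_+\mathsf N$ and $Z_-=z_--1+4rz_-\mathsf N$. Then (\ref{lin}) reads
\[
Z_+\hat a=\rho fe^{-\mathsf J\Phi}(\hat b-\hat a),\qquad Z_-\hat b=-\rho f^{-1}e^{-\mathsf J\Phi}(\hat b-\hat a).
\]
The determinant of this system is $\det Z_+\det Z_-\det\mathsf M$, where
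\[
\mathsf M=e^{\mathsf J\Phi}+\rho fZ_+^{-1}+\rho f^{-1}Z_-^{-1}.
\]
Since $\mathsf N^2=0$, we have $Z_+^{-1}=-\frac12(1+iu_+)+p(1+u_+^2)\mathsf N$, and similarly for $Z_-$. With (\ref{modes}), $p=\Gamma P(1+v)/2$ and $r=\Gamma P(1-v)/2$, this gives
\[
\frac{\mathsf M}{\cos\Phi}=\sigma\mathsf J-\frac i2\bigl[(1-v)u_++(1+v)u_-\bigr]+\frac{\Gamma P}{2}(1-v^2)(2+u_+^2+u_-^2)\,\mathsf N .
\]
Thus $\det\mathsf M=0$ is the conic
\begin{equation}\label{conic}
\begin{aligned}
H(u_+,u_-)&=4\sigma^2+2\mu(1-v^2),\\
H(u_+,u_-)&:=\bigl[(1-v)u_++(1+v)u_-\bigr]^2-\mu(1-v^2)(u_+^2+u_-^2).
\end{aligned}
\end{equation}
Restoring the factors $\det Z_\pm=-4z_\pm\sin^2\frac{\nu\pm q}{2}$, the full determinant is $-4e^{2i\nu}\cos^2\Phi\;G(\nu,q)$, with
\begin{equation}\label{G}
G=(\sin\nu+v\sin q)^2-\sigma^2(\cos\nu-\cos q)^2-\mu(1-v^2)(1-\cos\nu\cos q).
\end{equation}
By continuity this expression also holds where $z_\pm=1$. It is a monic quartic in $e^{i\nu}$, namely the characteristic polynomial of the matrix $L(q)$ that advances the sideband $q$ by one step.

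\paragraph{Sufficiency.}
Suppose that (\ref{crit}) holds strictly, and let $0<q<\pi$. Then
\[
G(\pm q,q)=(1\pm v)\bigl[(1\pm v)-\mu(1\mp v)\bigr]\sin^2q>0 .
\]
The function $\sin\nu+v\sin q$ has opposite signs at $\nu=q$ and $\nu=-q$. It therefore vanishes in each of the intervals $(-q,q)$ and $(q,2\pi-q)$, and at those zeros $G<0$. So $G$ changes sign four times in a period, and all four eigenvalues lie on the unit circle.

Negative $q$ follows from $G(-\nu,-q)=G(\nu,q)$. The values $q=0,\pi$ and the endpoints of (\ref{crit}) follow from the continuity of the roots of a monic polynomial.

\paragraph{Necessity.}
For long waves put $\nu=-c_sq$. As $q\to0$, the equation $G/q^2=0$ tends to
\begin{equation}\label{sound}
(c_s-v)^2=m(1+c_s^2),\qquad m=\tfrac12\mu(1-v^2),
\end{equation}
which defines two sound velocities. If $\mu<0$ they are a non-real conjugate pair. By Hurwitz's theorem, non-real roots persist for small $q\ne0$, and one of them gives $|e^{i\nu}|>1$.

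Now let $\mu>(1-|v|)/(1+|v|)$. By the mirror symmetry we may take $v\ge0$. Then $H(1,0)<0$, so $H(1,\epsilon)<0$ for small $\epsilon>0$. The right-hand side of (\ref{conic}) is positive, so the conic contains a point $(u_+,u_-)=i(y,\epsilon y)$ with $y>0$. Since $y$ varies with $\epsilon$ and stays bounded, we can choose $\epsilon$ so that $y\ne1$ and $\epsilon y\neq1$. Then
\[
z_+=\frac{y+1}{y-1},\qquad z_-=\frac{\epsilon y+1}{\epsilon y-1}
\]
both have modulus greater than one. They define a nonzero solution of (\ref{lin}) with complex $\nu$ and $q$, where $|e^{i\nu}|^2=|z_+z_-|$ and $|e^{iq}|^2=|z_+/z_-|$.

We convert this solution into an instability at real $q$ by a lattice version of the causality argument of \cite{heller}. Signals in (\ref{lin}) move one cell per step. Cutting off the initial data outside $|n|\le k$ therefore leaves $\psi_0^k$ unchanged. The truncated data have $\ell^2$ norm at most $\sqrt{2k+1}\,e^{k|\Im q|}|\psi_0^0|$, while $|\psi_0^k|=|e^{i\nu}|^k|\psi_0^0|$. By Parseval's identity,
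\[
\max_{q\in\mathbb R}\|L(q)^k\|\ge\frac{\min(|z_+|,|z_-|)^k}{\sqrt{2k+1}} .
\]
If every $L(q)$ had its eigenvalues in the closed unit disc, Schur triangularisation would bound the left-hand side by $C(1+k)^3$. Hence some real $q$ is unstable.

In both cases the unstable wavenumbers form an open set, which contains a rational multiple of $2\pi$. Perturbations with the corresponding spatial period evolve under a smooth invertible map in finitely many dimensions. The mode and its constant phase rotations are fixed points of this map. The unstable manifold theorem \cite{katok} gives a non-constant orbit that tends to the mode as $k\to-\infty$, and no point of this orbit is a fixed point. Arbitrarily small perturbations therefore reach a fixed distance from all phase rotations of the mode. This proves Theorem \ref{th1}.

\paragraph{Consequences.}
Condition (\ref{crit}) says that \emph{both sound velocities are real and at most one in modulus}, where one is the speed of light in the waveguide. Indeed, (\ref{crit}) states that $m\ge0$ and that $(c_s-v)^2-m(1+c_s^2)$ is non-negative at $c_s=\pm1$. This places both roots in $[-1,1]$. Conversely, real roots require $m\ge0$. Two roots in $[-1,1]$ also require $m<1$, since for $m>1$ their product exceeds one and for $m=1$ one is lost to infinity. The values at $\pm1$ are then non-negative.

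The usual long-wave test asks only for real roots, that is, $0\le\mu\le2(1+v^2)/(1-v^2)$. It is most misleading for tight coupling. As $\rho\to0$ at fixed $\Phi$, it allows $\mu$ up to about $4\cos^2\Phi/\rho^2$, whereas the true limit is about $\rho^2/(4\cos^2\Phi)$.

For $\theta=1/\sqrt2$, $v=0$ and $\sigma=1$, equation (\ref{G}) reduces to the dispersion relation of \cite{wimmer}. Their parameter $\Gamma I_0$ is our $\mu/2$, and (\ref{crit}) gives their threshold $0.5$. The propagative example of \cite{source} has $\theta=0.8$, $\Gamma=0.0325$, $\Omega=6.4271$ and $|f|\simeq0.34$. At unit input it has $\mu\simeq0.013$ against a limit $f^2\simeq0.12$, so it is stable.

For a frequency inside the gap, $\tan\Phi=-\cot(\delta+\Gamma P)$. Propagative modes appear at $\Gamma P=\eta-\delta$, but all of them are unstable until $\Gamma P=\pi/2-\delta$, where $\mu=0$. In a tightly coupled chain, a stable in-gap Bloch mode thus needs an intensity larger by a factor of order $1/\eta$ than the intensity that shifts the frequency out of the gap.

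\paragraph{Non-propagative modes.}
Let $|\delta|<\eta$. In the coordinates $(\Re A,\Im A)$, the linear part of $T$ is
\[
\frac1\theta\begin{pmatrix}\cos\delta&\rho+\sin\delta\\ \rho-\sin\delta&\cos\delta\end{pmatrix}.
\]
Its eigenvalues are $\lambda^{\pm1}$, with unit eigenvectors $e_u$ and $\bar e_u$, where
\[
\lambda=\frac{\cos\delta+\sqrt{\rho^2-\sin^2\delta}}{\theta}>1,\qquad
e_u=\frac{\sqrt{\rho+\sin\delta}+j\sqrt{\rho-\sin\delta}}{\sqrt{2\rho}} .
\]
The linear part $\hat T_0$ of $\hat T$ has the same eigenvalues, with eigenvectors $(e_u,-\bar e_u)$ and $(\bar e_u,-e_u)$. Let $\Pi$ be the spectral projection on the first.

Following Poincar\'e, consider $U_m(Y)=\hat T^m(\lambda^{-m}Y)$, in a norm with $\|\hat T_0\|=\lambda$. The nonlinearity is cubic, so for small $Y$ induction gives $|\hat T^l(\lambda^{-m}Y)|\le2\lambda^{l-m}|Y|$ for $l\le m$. The derivative of $U_m$ is then $(\hat T_0/\lambda)^m+O(|Y|^2)$, uniformly in $m$. It follows that
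\[
U_{m+l}(Y)=U_m\bigl(\lambda^mU_l(\lambda^{-m}Y)\bigr)=U_m(\Pi Y)+O(\lambda^{-2l}+\lambda^{-2m}).
\]
So $U_m$ converges near the origin to a function of $\Pi Y$. The identity $U_{m+1}(\lambda Y)=\hat TU_m(Y)$ extends the convergence to every bounded set.

In particular, the limit
\begin{equation}\label{gamma}
\gamma(t)=\lim_{m\to\infty}T^m(\lambda^{-m}te_u)=te_u+O(t^3)
\end{equation}
exists for real $t$ and satisfies $T\gamma(t)=\gamma(\lambda t)$. It parametrises the unstable manifold of $T$, and $\bar\gamma$ parametrises the stable one. The maps $T^{\pm1}$ are entire functions of $(\Re A,\Im A)$, and the same estimates hold for complex values of these variables. Hence $\Re\gamma$ and $\Im\gamma$ extend to entire functions of $t$.

A stationary field that decays as $n\to+\infty$ has $F=0$ and lies on the stable manifold. Up to a phase, all non-propagative modes are therefore
\begin{equation}\label{evan}
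A_n=-\bar B_n=\overline{\gamma(\lambda^{-n}t)} .
\end{equation}
Their asymptotic attenuation rate is exactly the linear one, $\ln\lambda$, at any amplitude.

\section{Optical switching in tightly coupled chains}

Consider a chain with $N$ couplers, input power $|A_1|^2=W>0$ and $B_{N+1}=0$, driven in the gap. Write $\xi=|A_{N+1}|$. By the mirror symmetry, its stationary states correspond one-to-one to the solutions $\xi>0$ of $W_N(\xi)=W$, where $W_N(\xi)$ is the squared modulus of the second component of $\hat T^N(0,\xi)$. A solution always exists, because $W_N(0)=0$ and $W_N(\xi)\ge\xi^2$. Let $\xi_N$ be the smallest one, and define
\[
W_c=\sup_{t>0}|\gamma(t)|^2\in(0,\infty].
\]

\begin{theorem}\label{th2}
(a) For any coupling, if $W<W_c$ then $\lambda^N\xi_N$ stays between two positive constants as $N\to\infty$. If $W>W_c$ then $\lambda^N\xi_N\to\infty$.

(b) Fix $d\in(-1,1)$ and $\epsilon>0$. There are $\eta_0,c_0>0$ such that, for $\eta<\eta_0$ and $\delta=d\eta$,
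\[
|\Gamma W_c-(\eta-\delta)|\le\epsilon\eta .
\]
Moreover, if $\Gamma W>\eta-\delta+\epsilon\eta$, then every stationary state of every chain, whatever its length, transmits a power $\xi^2>c_0\eta/\Gamma$.
\end{theorem}

For part (a), expansion in the eigenvectors shows that $\Pi(0,1)$ equals $g\,(e_u,-\bar e_u)$ up to a phase, where $g=\rho/\bigl(2\sqrt{\rho^2-\sin^2\delta}\bigr)$. Up to that phase,
\begin{equation}\label{limit}
\hat T^N\bigl(0,\lambda^{-N}t/g\bigr)\longrightarrow\bigl(\gamma(t),-\overline{\gamma(t)}\bigr)
\end{equation}
uniformly for bounded $t$. Thus $W_N(\lambda^{-N}t/g)\to|\gamma(t)|^2$.

If $|\gamma|^2<W$ on $[0,t]$, then $g\lambda^N\xi_N>t$ for large $N$. If $|\gamma(t)|^2>W$, the intermediate value theorem gives $g\lambda^N\xi_N<t$ for large $N$. This proves (a). It also gives $\xi_N\sim t_W\lambda^{-N}/g$ when $|\gamma|^2$ first reaches $W$ at $t_W$ and crosses that level there.

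For part (b) we remove the common phase. Let $\zeta=-A\bar B$ and $S=|A|^2+|B|^2=\sqrt{F^2+4|\zeta|^2}$. Equations (\ref{transfer}) give
\begin{equation}\label{reduced}
\hat R:\ \zeta\to\zeta e^{-j(\delta+\Gamma S)},\qquad
\hat D:\ \zeta\to(\zeta-\rho^2\bar\zeta+j\rho S)/\theta^2 .
\end{equation}
At fixed $F$, one cell acts as a homeomorphism $T_F$ of the $\zeta$ plane. It is jointly continuous in $(\zeta,F)$, and $T_0(z^2)=T(z)^2$.

The map $T_F$ preserves the measure $d^2\zeta/S$. This is clear for $\hat R$. The map $\hat D$ fixes $\Re\zeta$, sends $S$ to $S'=[(1+\rho^2)S+4\rho\Im\zeta]/\theta^2$, and has Jacobian $S'/S$. The stationary states of the chain are orbits of $T_F$ that start at $\zeta=0$, with $|F|=\xi^2$. At the input end,
\begin{equation}\label{input}
|\zeta|\le W_N=(S+|F|)/2\le|\zeta|+|F| .
\end{equation}

Now measure $\zeta$, $S$ and $F$ in units of $\eta/\Gamma$. On compact sets away from the origin, and together with all its derivatives,
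\[
T_F(\zeta)=\zeta+\eta\bigl[-2j(d+S)\zeta+jS\bigr]+O(\eta^2).
\]
For $F=0$ and $\zeta=Ie^{j\chi}$, the vector field in brackets is
\[
\dot I=2I\sin\chi,\qquad \dot\chi=-2(2I+d-\cos\chi).
\]
It conserves $E=I(I+d-\cos\chi)$. Each level $E>0$ is a closed curve around the origin, on which
\[
I=\tfrac12\Bigl[\cos\chi-d+\sqrt{(\cos\chi-d)^2+4E}\Bigr],\qquad \dot\chi=-2\sqrt{(\cos\chi-d)^2+4E}.
\]
The frequency $\omega(E)$ of this motion has a positive derivative, and $\max I\to1-d$ as $E\to0$.

Choose an annulus $0<E_1\le E\le E_2$ on which $I\le1-d+\epsilon/2$. Take as coordinates the frequency $\omega$ and an angle $\vartheta$ that advances uniformly along the flow. Then $T_F$ has the form
\[
\vartheta\to\vartheta+\eta(\omega+f_1),\qquad \omega\to\omega+\eta f_2,
\]
where $f_1$ and $f_2$ are $O(\eta+|F|)$ in every $C^l$ norm. Any simple closed curve that encircles the annulus meets its image. Otherwise the two curves would be nested, which contradicts the conservation of $d^2\zeta/S$.

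Moser's small-twist theorem \cite{moser} states that a map of this form with this intersection property has an invariant curve encircling the annulus, provided that $f_1$ and $f_2$ are small in a fixed $C^l$ norm. The required smallness does not depend on $\eta\in(0,1]$. An invariant curve therefore exists for all $\eta<\eta_0$ and $|F|\le c_0$, for some $\eta_0>0$ and $0<c_0\le\epsilon/2$.

The interior of this curve is invariant and contains $\zeta=0$. By (\ref{input}), a state with $\xi^2\le c_0$ has $W\le1-d+\epsilon$ in the present units, for every $N$. This is the last assertion of (b).

For $F=0$ the interior also contains every point $\gamma(t)^2$, since these points tend to the origin under backward iteration. This gives the upper bound on $W_c$. The lower bound follows from Theorem \ref{th3}(a) below, whose proof is independent of this section, because $W_c$ is at least the peak power of a soliton.

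To leading order, the threshold is thus the peak power of the standing soliton, as Leon and Spire found for coupled-mode equations \cite{leon}. Theorem \ref{th2} establishes this for the non-integrable discrete chain. Its uniformity in $N$ cannot be obtained from an envelope approximation on a bounded length.

\section{Bragg solitons and multistability}

By a standing soliton we mean a nonzero square-summable stationary solution on the infinite chain. There is none inside a pass band. For $|\sin\Omega|<\theta$ the matrix $\hat T_0$ is an isometry in a suitable norm, so $Y_n=(A_n,B_n)$ obeys $|Y_{n+1}|\ge(1-C|Y_n|^2)|Y_n|$. A nonzero square-summable sequence cannot satisfy this inequality.

\begin{theorem}\label{th3}
Let $0<\eta<\pi/2$, $|\delta|<\eta$ and $\Gamma>0$.

(a) There are two exponentially localised standing solitons with $B_n=-\bar A_n$ and with $|A_n|$ strictly increasing for $n\le0$. One satisfies $A_{1-n}=\bar A_n$ and the other $A_{-n}=\bar A_n$. The first has peak power $\Gamma|A_0|^2=\eta-\delta+O(\eta^3)$ as $\eta\to0$, uniformly in $\delta$.

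(b) There are infinitely many standing solitons that differ by more than a translation and a phase.

(c) For every input $0<W<W_c$ there are integers $\ell$ and $N_0$ such that the chain with $N\ge N_0$ couplers has at least $2^{(N-N_0)/\ell}$ stationary states.
\end{theorem}

We use the standard approach through symmetric orbits of a reversible map \cite{devaney}. The treatment of nonlinear transmission as an area-preserving map also has a long history for tight-binding lattices \cite{delyon,hennig}.

\paragraph{Single-humped solitons.}
Define the field at the middle of a coupler by $c(t)=D^{1/2}R\gamma(t)$, and put $V(t)=\delta+2\Gamma|\gamma(t)|^2$. Along an orbit $A_n=\gamma(\lambda^nt)$, write $I_n=|A_n|^2$, $V_n=V(\lambda^nt)$ and $c(\lambda^nt)=x_n+jy_n$. Equation (\ref{planar}) gives
\begin{equation}\label{M}
\begin{pmatrix}x_n\\y_n\end{pmatrix}=
\begin{pmatrix}\theta^{-1}\cos V_n&\tan\eta\cos V_n+\sin V_n\\ \tan\eta\cos V_n-\sin V_n&\theta^{-1}\cos V_n\end{pmatrix}
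\begin{pmatrix}x_{n-1}\\y_{n-1}\end{pmatrix}
\end{equation}
and
\begin{equation}\label{dI}
I_{n+1}-I_n=4\tan\eta\;x_ny_n .
\end{equation}

Let $h$ be the increasing function that describes the action of $D^{1/2}$ on polar angles, with $h(\pi/4)=\pi/4$. It satisfies
\[
h(-\tfrac\eta2)=0,\qquad h(0)=\tfrac\eta2,\qquad h(\tfrac\pi2)=\tfrac\pi2-\tfrac\eta2,\qquad h(\tfrac\pi2+\tfrac\eta2)=\tfrac\pi2 .
\]
Also $h(h(\varphi))\le\varphi+\eta$, because $|\arg(1+j\rho\bar z/z)|\le\eta$.

Let $\varphi(t)$ be the continuous argument of $c(t)$. At $V=\delta$ the matrix in (\ref{M}) has positive entries, so $0<\varphi(0+)<\pi/2$. Moreover,
\begin{equation}\label{angle}
\varphi(\lambda t)=h\bigl(h(\varphi(t))-V(\lambda t)\bigr).
\end{equation}
Since $V>-\eta$, the inequality $\varphi<\pi/2$ propagates from $t$ to $\lambda t$. It therefore holds for all $t>0$.

We claim that $\varphi$ has a zero. Suppose not, and fix an orbit. Then $x_n,y_n>0$, so $I_n$ and $V_n$ increase by (\ref{dI}). There are two cases.
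\begin{itemize}
\item If $V_n\le\eta$ for all $n$, the matrices in (\ref{M}) have non-negative entries and diagonal entries at least one. Then $x_ny_n$ does not decrease, and (\ref{dI}) gives $I_n\to\infty$. This contradicts $V_n\le\eta$.
\item Otherwise $V_n\ge V_*>\eta$ for large $n$. By (\ref{angle}), $h^{-1}(\varphi(\lambda^nt))$ then decreases by at least $V_*-\eta$ at each step. This contradicts $\varphi>0$.
\end{itemize}

Let $t_c$ be the first zero of $\varphi$. Since $c(t_c)$ is real, reversibility shows that $A_n=\gamma(\lambda^nt_c)$ satisfies $A_{1-n}=\bar A_n$. This orbit decays like $\lambda^{-|n|}$, and $I_n$ increases up to $n=0$ by (\ref{dI}). It is the first soliton.

Equation (\ref{angle}) gives $V_0=h(\varphi(t_c/\lambda))+\eta/2$, so $\eta<V_0<\pi/2$. The continuous argument of $\gamma(t)$ is $h^{-1}(\varphi(t))+V(t)/2$. It equals $(V_0-\eta)/2>0$ at $t_c$ and $(\eta-V_0)/2<0$ at $\lambda t_c$. By analyticity it changes sign at some $t_r\in(t_c,\lambda t_c)$. The orbit $A_n=\gamma(\lambda^nt_r)$ satisfies $A_{-n}=\bar A_n$, and it increases up to $n=0$ because $t_r/\lambda<t_c$. It is the second soliton.

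For the peak power of the first soliton, put $X_n=x_n^2-y_n^2$. Direct substitution of (\ref{M}), whose determinant is one, gives
\[
X_n-X_{n-1}=2\theta\tan V_n\,(x_ny_n+x_{n-1}y_{n-1}).
\]
We sum over $n\le0$, using (\ref{dI}), $X_0=\theta I_0$ and $I_1=I_0$. The result is the exact sum rule
\begin{equation}\label{sum}
\tan\eta=\sum_{n\le0}w_n\tan V_n,\qquad w_n=\frac{I_{n+1}-I_{n-1}}{2I_0}>0 .
\end{equation}
Telescoping gives $\sum w_n=1$ and $\sum w_nV_n=\delta+\Gamma I_0$. Hence
\[
\Gamma I_0=\tan\eta-\delta-\sum_{n\le0}w_n(\tan V_n-V_n).
\]
The function $\tan V-V$ is increasing and $-\eta<V_n<\pi/2$, so $\Gamma I_0\le2\tan\eta-\eta-\delta$. Every $V_n$ is therefore $O(\eta)$, and the last sum is $O(\eta^3)$. This proves (a).

\paragraph{Crossing of the invariant curves.}
The curves $\gamma$ and $\bar\gamma$ share no arc. This is Ushiki's theorem for planar maps that extend to automorphisms of $\mathbb C^2$ \cite{ushiki}, and we recall the argument. For complex $t$, each curve is an injectively immersed copy of $\mathbb C$ in $\mathbb C^2$. If they shared an arc, their germs would form a connected Riemann surface, which is Hausdorff by the identity theorem. It would contain $\mathbb C$ as a proper open subset, since the two germs at the origin differ. Such a surface is the Riemann sphere, which has no non-constant holomorphic map to $\mathbb C^2$.

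At $t_r$ the regular analytic arc $\gamma$ passes from one side of the real axis to the other, and $\bar\gamma$ is its mirror image. If the tangent is not vertical, the two arcs are graphs $y=\pm Y(x)$, where $Y$ changes sign. If it is vertical, they are graphs $x=X(\pm y)$, whose difference is a nonzero odd analytic function. In either case $\gamma$ passes from one side of $\bar\gamma$ to the other.

\paragraph{Counting states.}
A crossing of this kind is known to produce horseshoes \cite{burns}. We give a version that also applies to the finite chain, where $F\ne0$.

By the Hartman--Grobman theorem \cite{katok}, there are continuous coordinates $(u,s)$ near the origin in which $T(u,s)=(\lambda u,s/\lambda)$ within the square $|u|,|s|\le1$. The positive $u$ axis lies on $\gamma(t)$ and the positive $s$ axis on $\bar\gamma(t)$, with $t>0$. Two consecutive high iterates of $\gamma(t_r)$ lie in this square. They provide disjoint compact intervals $J_1,J_2\subset(0,\infty)$ and numbers $u_0,s_0>0$ with the following property. Each arc $\gamma(J_1)$, $\gamma(J_2)$ lies in the interior of the box
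\[
\mathcal B=\{|u|\le1,\ s_0\le s\le1\},
\]
and has one end in $u<-u_0$ and the other in $u>u_0$. We call a path in $\mathcal B$ a \emph{traverse} if it joins $u\le-u_0$ to $u\ge u_0$, in either direction.

Choose $t_*$ so that $[0,t_*]$ contains $J_1$, $J_2$ and a point where $|\gamma|^2>W$. Say that a path \emph{follows} $\gamma$ within $\epsilon$ if it stays within $\epsilon$ of $\gamma(\tau)$, where $\tau$ is a continuous function that runs from $0$ to $t_*$ in $[0,t_*]$. Fix $\epsilon$ so small that every path $z$ following $\gamma$ within $2\epsilon$ has two properties:
\begin{itemize}
\item it contains two traverses on disjoint parameter intervals;
\item it has a point with $|z|^2<W-\epsilon$ and a point with $|z|^2>W$.
\end{itemize}

There is an integer $\ell$ such that every traverse has a subpath whose image under $T^\ell$ follows $\gamma$ within $\epsilon$. To see this, choose $k$ so that $\gamma([0,\lambda^{-k}t_*])$ is a segment $\{0\le u\le u_*,\ s=0\}$ of the square. For large $l$ we have $\lambda^{-l}u_*\le u_0$, so every traverse has a subpath on which $u$ runs from $0$ to $\lambda^{-l}u_*$ and stays between these values. The image of that subpath under $T^l$ runs along the segment with $0<s\le\lambda^{-l}$. By the uniform continuity of $T^k$, the choice $\ell=k+l$ works once $l$ is large.

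Starting from $\gamma(J_1)$ and applying this step $M$ times, we obtain $2^M$ disjoint subintervals of $J_1$ that give traverses. Each traverse meets $u=0$, which lies on the stable manifold. So $J_1$ contains infinitely many $t$ for which $\gamma(\lambda^nt)$ is a soliton. Each soliton, with its translates and its negative, accounts for only finitely many of these $t$. This proves (b).

For (c), note that the compact set $T^\ell(\mathcal B)$ does not contain the origin. Hence there is $F_0\in(0,\epsilon)$ such that, for $z\in\mathcal B$ and $|F|\le F_0$, the number $T_F^\ell(z^2)$ has a square root within $\epsilon$ of $T^\ell(z)$ that depends continuously on $(z,F)$. The doubling step therefore also applies to $T_F^\ell$, even when $F$ varies along the path.

Take $\xi=\lambda^{-m}t/g$ with $t\in J_1$. By (\ref{limit}), for all $m$ at least some $m_0$, the value of $\zeta$ after $m$ cells is the square of a traverse parametrised by $t$, and $|F|=\xi^2\le F_0$.

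Write $N=m+M\ell$, with $m_0\le m<m_0+\ell$ and $M\ge1$. After $M-1$ doubling steps we have $2^{M-1}$ disjoint intervals of $\xi$, each giving a traverse. After the last $\ell$ cells, each interval contains a point with $|\zeta|<W-\epsilon$ and a point with $|\zeta|>W$. By (\ref{input}), $W_N$ takes the value $W$ in every one of these intervals. This proves (c), with $N_0=m_0+2\ell$.

\section{Conclusion}

The spectral stability of every nonlinear Bloch mode of the Kerr micro-ring chain is decided by condition (\ref{crit}): the two sound velocities must be real and must not exceed the speed of light in the waveguide. The same condition applies to the equivalent mesh-lattice and quantum-walk models. In the forbidden band, the non-propagative modes are given exactly by (\ref{evan}). Tightly coupled chains of any length lose their strongly reflecting stationary states at $\Gamma W\simeq\eta-\delta$. Standing solitons exist throughout the gap, and they force exponential multistability at arbitrarily small input power.

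Theorems \ref{th2} and \ref{th3} concern stationary states and make no claim about their dynamical stability. The absence of stable in-gap Bloch modes just above threshold is consistent with the pulse trains observed in \cite{source}. It does not prove that those trains form, or that the moving pulses are exact solitons.

\end{document}
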